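# The Value of Reputation under Finite Memories

Claude

*Autonomous unpublished manuscript*

**Abstract:** A patient player faces a sequence of short-run players. Each of them sees the last $K$ signals of his actions, either in order or as summary statistics. I ask how much of Fudenberg and Levine's reputation theorem survives when $K$ is large but finite. In every finite game, and under every noisy signal that identifies his actions, he can approximately secure his pure Stackelberg payoff. Reputations for randomizing do not survive, however large $K$ is. With perfect monitoring and rare commitment types that are pure or totally mixed, the payoff he can secure against all best-replying opponents converges to the larger of his pure Stackelberg payoff and his minmax payoff. In the product choice game with a fixed prior, his lowest Nash equilibrium payoff is discontinuous at $K=\infty$. When ordered records differ in length across short-run players, the full theorem holds in all games *if and only if* the share of players with any one finite length vanishes.

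## 1 Introduction

The central theorem of the reputation literature says that patience substitutes for commitment. Fudenberg and Levine (1989, 1992) show that a patient player secures the payoff from committing to any pure or mixed action, provided that his opponents assign positive probability to a type who always takes it. The theorem covers all finite games and all signals that identify his actions. It assumes that the opponents see the whole history.

Actual records are truncated, and what is known about truncated records is much narrower. Liu and Skrzypacz (2014) prove a reputation result for monotone-submodular games with long records. Pei (2024) proves one for monotone-supermodular games with summary statistics of any length. Both concern a pure commitment action that is observed perfectly or almost perfectly. They leave open whether the general theorem is approximately true when records are long.

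I show that it is true for pure actions and false for mixed ones, and I identify the payoff that replaces it. Consider the product choice game:

| seller \ consumer | Trust | No Trust |
|---|---|---|
| High effort | $1,\ 1$ | $-c_N,\ x$ |
| Low effort | $1+c_T,\ -x$ | $0,\ 0$ |

Here $c_T,c_N>0$ and $x\in(0,1)$. A consumer is willing to trust when she expects $H$ with probability at least $x$. Commitment to $H$ is worth $1$. Commitment to playing $H$ with probability just above $x$ is worth almost $1+(1-x)c_T$, and this is what reputation delivers under unbounded memory.

Theorem 1 is the positive result. In any game and under any identifying signal, imitating a commitment type convinces the short-run players that the current action lies in the *support* of that type's action. The error vanishes as $K$ grows. In particular, reputations for pure actions survive.

Theorem 2 is the main result. It computes the payoff that the patient player can secure against opponents who best reply to some belief about his strategy. With perfect monitoring and rare commitment types, each pure or totally mixed, this payoff converges to the larger of his pure Stackelberg payoff and his minmax payoff. In the example it converges to $1$. The prior is held fixed as $K$ grows, so the failure is not caused by a shortage of observations.

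Theorem 3 shows that the failure occurs in exact Nash equilibria. The mechanism is easiest to see in the example. Suppose that, with small probability, the strategic seller draws his first $K$ actions as a mixed commitment type would, and then repeats them forever. Any $K$ consecutive actions have the same distribution under this behavior as under the commitment type, so no consumer can tell the two apart. Yet a consumer whose oldest observation is $L$ has reason to fear $L$ today. Her distrust removes the seller's entire gain from randomizing.

This behavior exploits the fact that all consumers forget at the same lag. Theorem 4 shows that, for ordered records, this is the only obstacle. When memory lengths are heterogeneous, the largest share of players with a common finite length enters the payoff bound in the same way as impatience does, and this dependence cannot be improved beyond a constant factor.

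**Related Literature:** The closest papers are Liu and Skrzypacz (2014) and Pei (2024). I use their model of records and calendar time, and my accounting of flows between records builds on Pei's. To my knowledge, Theorem 1 is the first bound for truncated records that covers all finite games and non-vanishing noise. Unlike Pei's result, it needs $K$ to be large. Liu (2011) derives random record lengths from costly information acquisition. Ekmekci (2011) designs rating systems that sustain high payoffs in some equilibrium, and Monte (2014) studies an uninformed player with finitely many memory states.

Other known failures of reputation have different sources. In Pei (2022), reputations for mixed actions are fragile because values are interdependent. In Pei (2023), consumers also observe their predecessors' choices. In Luo and Wolitzky (2024), the patient player conditions on exogenous private signals, so that only the marginal distribution of his actions is identified. My model has private values and identified actions, and the confounding comes from truncation alone.

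Several tools are borrowed. Ellison (1994) splits a repeated game into interleaved copies, as I do in Theorem 3. Lemma A.1 is a version of the marker lemma of Krieger (1982). The positive half of Theorem 4 adapts the entropy argument of Gossner (2011). Sharan, Kakade, Liang and Valiant (2018) average the chain rule over window lengths in a prediction problem.

## 2 Baseline Model

In each period $t=0,1,\dots$, a long-lived player 1 and a new short-run player 2 simultaneously choose $a_t\in A$ and $b_t\in B$. Both sets are finite and $|A|\ge2$. Stage payoffs are $u_1(a,b)$ and $u_2(a,b)$, and $M\equiv\max u_1-\min u_1$. A signal $y_t$ is then drawn from a distribution $\rho_{a_t}$ on a finite set. For $\alpha\in\Delta(A)$, let $\rho_\alpha\equiv\sum_a\alpha(a)\rho_a$, and let $\mathrm{BR}(\alpha)$ be the set of player 2's pure best replies. Monitoring is *perfect* if $y_t=a_t$. I maintain the following identification condition.

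**Assumption 1.** *The vectors $(\rho_a)_{a\in A}$ are linearly independent.*

There is a countable set $\Omega\subset\Delta(A)$ of commitment types. Type $\alpha$ has prior probability $\pi(\alpha)>0$ and plays $\alpha$ independently in every period. With probability $1-\pi(\Omega)>0$, player 1 is strategic. The strategic type observes all past actions and signals, and maximizes $U_1\equiv\mathbb E\sum_t(1-\delta)\delta^tu_1(a_t,b_t)$.

Player 2 sees a *record* of the last $\min\{t,K\}$ signals. Under *exact sequences* she sees them in order. Under *summary statistics* she sees how often each signal occurred. A record is *full* if it contains $K$ signals. She does not observe $t$, and her prior assigns it probability $(1-\delta)\delta^t$. Her strategy $\sigma_2$ maps records to $\Delta(B)$. Her *forecast* is her posterior distribution of $a_t$.

Call $\sigma_2$ *justifiable* if there is a strategy of the strategic type such that $\sigma_2$ best replies to the resulting forecast at every record that has positive probability. Player 1's *guarantee* is
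$$G(\delta,K)\equiv\inf_{\sigma_2\text{ justifiable}}\ \sup_{\sigma_1}U_1(\sigma_1,\sigma_2).$$
His *commitment payoff* from $\alpha$ is $v(\alpha)\equiv\min_{b\in\mathrm{BR}(\alpha)}u_1(\alpha,b)$.

### 2.1 Discussion of the Solution Concept

Every Nash equilibrium gives the strategic type at least $G(\delta,K)$. This remains true if some of his probability is moved to further commitment types with arbitrary strategies.

The guarantee is the quantity that the classical proofs bound, since they use only player 2's optimality and player 1's option to deviate (see Watson 1993). In this notation, Fudenberg and Levine's theorem says that
$$\liminf_{\delta\to1}G(\delta,\infty)\ge v(\alpha)\quad\text{for every }\alpha\in\Omega.\tag{2.1}$$
An upper bound on the guarantee does not by itself produce an equilibrium, so I treat equilibria separately in Corollary 1 and Theorem 3.

## 3 Results

### 3.1 Reputation Result for General Games and Noisy Signals

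For $F\subset A$, let $B(F)\equiv\bigcup_{p\in\Delta(F)}\mathrm{BR}(p)$. Define
$$w(\alpha)\equiv\min_{b\in B(\operatorname{supp}\alpha)}u_1(\alpha,b).$$
If $\alpha$ is pure, then $w(\alpha)=v(\alpha)$.

**Theorem 1.** *There is a constant $C$, depending only on the stage game and $\rho$, such that under either kind of record, for every $\alpha\in\Omega$ and $K\ge2$,*
$$\liminf_{\delta\to1}G(\delta,K)\ \ge\ w(\alpha)-\frac{C}{\pi(\alpha)}\sqrt{\frac{\log K}{K}}.$$
*Under perfect monitoring, the last term can be replaced by $C/(\pi(\alpha)K)$.*

The idea is that each action outside the support stays in the window for $K$ periods. Such actions therefore cannot often be taken while the record looks clean.

*Proof.* Let $F\equiv\operatorname{supp}\alpha$. The claim is immediate if $F=A$, so suppose $F\ne A$. Best-reply regions are closed, so there is $\eta>0$ such that $\mathrm{BR}(p)\subset B(F)$ whenever $p(A\setminus F)\le\eta$. By Assumption 1, there is a function $\varphi$ of the signal whose mean under each $\rho_a$ is $\mathbf 1\{a\notin F\}$. Let $R\equiv\max\varphi-\min\varphi$ and $\theta\equiv R\sqrt{K\log K/2}$.

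Fix a justifiable $\sigma_2$ and a strategy that justifies it. For $t\ge K$, let
$$S_t\equiv\sum_{s=t-K}^{t-1}\varphi(y_s),\qquad D_t\equiv\sum_{s=t-K}^{t-1}\mathbf 1\{a_s\notin F\}.$$
The record determines $S_t$. The difference $D_t-S_t$ is a sum of $K$ martingale differences, each with conditional range at most $R$. By the Azuma–Hoeffding inequality, under any strategy, each of the events $D_t-S_t>\theta$ and $S_t-D_t>\theta$ has probability at most $\exp(-2\theta^2/(KR^2))=1/K$.

Among any $K$ consecutive dates, at most $2\theta+1$ satisfy both $a_t\notin F$ and $D_t\le2\theta$. This is because at the last such date, all the earlier ones are counted in $D_t$. Hence, under player 2's prior over types and dates, conditional on $t\ge K$,
$$\Pr(a_t\notin F,\ S_t\le\theta)\ \le\ \xi\equiv\frac{(2\theta+1)(1-\delta)}{1-\delta^K}+\frac1K.$$

Let $Z$ be the set of full records at which $S_t\le\theta$ and the forecast puts probability more than $\eta$ outside $F$. Then $\Pr(Z)\le\xi/\eta$, so $Z$ has probability at most $\xi/(\eta\pi(\alpha))$ under type $\alpha$. Under that type $D_t=0$, so $S_t>\theta$ has probability at most $1/K$. At all other full records that he reaches, player 2's action is in $B(F)$. Playing $\alpha$ in every period thus yields at least
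$$w(\alpha)-M\Big(1-\delta^K+\frac1K+\frac{\xi}{\eta\pi(\alpha)}\Big).$$
As $\delta\to1$, $\xi\to(2\theta+2)/K$, which gives the bound. Under perfect monitoring $S_t=D_t$, and the argument works with $\theta=0$. ∎

One implication is that the low-payoff equilibria in Proposition 1 of the arXiv version of Pei (2024) require the prior probability of the commitment type to vanish as $K$ grows.

### 3.2 The Exact Value of Reputation

**Assumption 2.** *Monitoring is perfect, and player 2 has a unique best reply $b(a)$ to each pure action $a$. The set $\Omega$ is finite, and each of its elements is pure or totally mixed. It contains at least one totally mixed action, as well as an action $a^*$ that maximizes $u_1(a,b(a))$.*

Define player 1's *pure Stackelberg payoff* and *minmax payoff* by
$$v^*\equiv u_1(a^*,b(a^*)),\qquad \underline v\equiv\min_\beta\max_a u_1(a,\beta).$$
The minimum is over all $\beta\in\Delta(B)$ that best reply to some totally mixed action. These form a finite union of faces of $\Delta(B)$, so the minimum is attained.

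Under unbounded memory, the restriction on $\Omega$ costs nothing. The function $v$ is lower semicontinuous, so one totally mixed type can bring the bound (2.1) arbitrarily close to the mixed Stackelberg payoff $\sup_\alpha v(\alpha)$.

**Theorem 2.** *Suppose Assumption 2 holds. Under either kind of record:*

1. *For every $K\ge2$, $\ \liminf_{\delta\to1}G(\delta,K)\ge\max\{v^*-C/(\pi(a^*)K),\ \underline v\}$.*
2. *For every $\varepsilon>0$, there exist $\overline\pi>0$ and $\overline K$ such that, whenever $\pi(\Omega)\le\overline\pi$ and $K\ge\overline K$,*
$$\limsup_{\delta\to1}G(\delta,K)\le\max\{v^*,\underline v\}+\varepsilon.$$

The important feature of Statement 2 is that $\overline\pi$ does not depend on $K$. The proof must construct a belief that conceals the mixed commitment types at every record, using an amount of probability that does not grow with $K$. It must also bound player 1's payoff from every possible sequence of actions.

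A *flow* is a nonnegative measure on $A^{K+1}$ whose marginals on the first $K$ and on the last $K$ coordinates agree. I read the first $K$ coordinates as generating the record and the last one as the current action. A flow of mass one is the law of $(a_{t-K},\dots,a_t)$ at every $t\ge K$ under some strategy: draw the first $K$ actions from the marginal, and each later action from the conditional distribution. The commitment types generate the flow $\mu_c\equiv\sum_\alpha\pi(\alpha)\alpha^{\otimes(K+1)}$.

A *labelling* assigns an action to some of the full records. A *surprise* is a date at which the record is labelled and player 1's action differs from the label.

**Confounding Lemma.** *Suppose Assumption 2 holds. Fix a totally mixed $p\in\Delta(A)$ and $\eta\in(0,1/4)$. There exist $C_1$ and $\overline K$, independent of the prior probabilities, with the following property. For every $K\ge\overline K$ and either kind of record, there are a labelling and a flow $\mu$ of mass at most $C_1\pi(\Omega)$ such that:*

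1. *Under $\mu_c+\mu$, the current action has distribution $p$ at each unlabelled record, and equals the label with probability at least $1-2\eta$ at each labelled record. The record consisting only of $a^*$ has label $a^*$.*
2. *There is $T_0$ such that, for every $T$, every action sequence has at most $2\eta T+T_0$ surprises in its first $T$ periods.*

The proof is in Appendix A. I describe the two constructions here.

Under exact sequences, player 2 expects player 1 to repeat what he did slightly fewer than $K$ periods ago. If he fails to do so, she expects $p$ until the end of a short block. The probabilities of these failures are balanced so that nearly the whole record is distributed exactly as under a commitment type. Since player 2 has no clock, the blocks are read off the record itself.

Under summary statistics, the record stays constant while player 1 repeats an action that is also leaving the window. This makes it possible to give an unlabelled record the forecast $p$, at the cost of disturbing other records. I push these disturbances toward records that consist almost entirely of $a^*$, and show that their total mass stays bounded.

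*Proof of Theorem 2.* Theorem 1 gives the first bound in Statement 1. Because there is a totally mixed type, every record has positive probability and every forecast is totally mixed. Player 1 knows the record, so he earns at least $\underline v$ by best replying myopically.

For Statement 2, let $\beta$ attain $\underline v$, and let $p$ be a totally mixed action to which $\beta$ best replies. Choose $\eta$ so small that $2\eta M\le\varepsilon$ and that, for each $a$, $b(a)$ is the unique best reply to every forecast that puts probability at least $1-2\eta$ on $a$. Apply the lemma, and take $\overline\pi\le1/(1+C_1)$.

Let player 2 believe that the strategic type generates the flow $\mu$, and that he plays $a^*$ forever with his remaining probability. It is then optimal for her to play $\beta$ at unlabelled full records and $b(a)$ at records with label $a$. Let her play any best reply in the first $K$ periods. This strategy is justifiable.

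Against it, player 1 earns at most $\max\{v^*,\underline v\}$ at every date $t\ge K$ that is not a surprise. Summation by parts bounds the discounted frequency of surprises by $2\eta+(1-\delta)T_0$. Every strategy therefore earns at most
$$\max\{v^*,\underline v\}+M\big(2\eta+(1-\delta)T_0+1-\delta^K\big).$$
Let $\delta\to1$. ∎

**Corollary 1.** *Suppose Assumption 2 holds and $v^*\ge\underline v$. For every $\varepsilon>0$, there exist $\overline\pi>0$ and $\overline K$ such that the following holds when $\pi(\Omega)\le\overline\pi$, $K\ge\overline K$, and $\delta$ is close enough to $1$. There is a strategy profile in which player 2 best replies exactly, player 1 is within $\varepsilon$ of his best-reply payoff, and his payoff is at most $v^*+\varepsilon$.*

*Proof.* Use the profile just constructed, with $\varepsilon/3$ in place of $\varepsilon$. If $\overline\pi$ is small, the strategic type plays $a^*$ forever with probability close to one, uniformly in $K$. For $\delta$ close to $1$, he then earns at least $v^*-\varepsilon/2$, and no strategy earns more than $v^*+\varepsilon/2$. ∎

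### 3.3 Low-Payoff Equilibria

The next result concerns exact equilibria. Its first statement covers a broad class of games and adds one rare commitment type. Its second statement leaves the prior unchanged.

**Theorem 3.**

1. *Consider summary statistics under Assumption 2. Suppose that $u_1$ takes distinct values at distinct action profiles. Suppose also that some $\underline b$ is the unique best reply to a mixed action and satisfies $\max_au_1(a,\underline b)<v^*$. For every $\varepsilon>0$, there exist $\overline\pi>0$ and $\overline K$ such that the following holds when $\pi(\Omega)\le\overline\pi$ and $K\ge\overline K$. One can move probability at most $\varepsilon$ from the strategic type to one history-dependent commitment type so that, for all $\delta$ close to $1$, some Nash equilibrium gives player 1 at most $v^*+\varepsilon$.*
2. *Consider the product choice game with $c_T\le c_N$, perfect monitoring, and exact sequences. Fix any prior such that some commitment type is totally mixed and $\pi(\Omega)<\min\{x,1-x\}$. For every $K\ge1$ and all $\delta$ close to $1$, some Nash equilibrium gives the seller exactly $1$.*

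The proof is in Appendix B. In the setting of Statement 2, suppose that $\Omega$ contains $H$ and some $\alpha$ with $x<\alpha(H)<1$. Theorems 1 and 3 imply that the patient seller's lowest equilibrium payoff converges to $1$ as $K\to\infty$. At $K=\infty$, it is at least $1+(1-\alpha(H))c_T$ by (2.1). The unbounded-memory model is therefore not the limit of models with long memories.

## 4 Extension: Heterogeneous Memory Lengths

Suppose that each short-run player's memory length is drawn independently from a distribution $\lambda$ on $\{1,2,\dots\}\cup\{\infty\}$. She knows her length $k$ and sees the last $\min\{t,k\}$ signals in order. Define $G(\delta,\lambda)$ as before, and let $\lambda^*\equiv\max_{k<\infty}\lambda(k)$.

**Theorem 4.**

1. *For every $\alpha\in\Omega$, there is $C_\alpha$, depending only on the stage game, $\rho$ and $\alpha$, such that for all $\delta$ and $\lambda$,*
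$$G(\delta,\lambda)\ \ge\ v(\alpha)-C_\alpha\,(1-\delta+\lambda^*)\log\frac1{\pi(\alpha)}.$$
2. *There is a game with perfect monitoring and one commitment type $\alpha$ such that, for all $\delta$, $\lambda$ and finite $K$, some Nash equilibrium gives player 1 at most $v(\alpha)-\delta^K\lambda(K)$.*

Thus, along a sequence of memory distributions, a patient player secures his commitment payoffs in the limit in all games if and only if $\lambda^*\to0$. For example, lengths that are uniform on $\{1,\dots,K\}$ deliver (2.1) with an error of order $1/K$. Raising every player's length to $K$ can destroy the bound.

*Proof of Statement 1.* Fix a justifiable $\sigma_2$ and a strategy that justifies it. Let $P$ be the resulting law of $(y_0,y_1,\dots)$, averaged over types. Let $Q$ be the law of $(y_s,y_{s+1},\dots)$ when $s$ is drawn independently with probability $(1-\delta)\delta^s$.

A player with length $k$ who sees $k$ signals predicts the next signal by conditioning $Q$ on its first $k$ coordinates. This is because, given $t\ge k$, the date $t-k$ has the same distribution as $s$. A player who sees fewer signals than her length knows the date and uses $P$.

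Let $d_k(Q)$ be the expected relative entropy of $\rho_\alpha$ with respect to the prediction of $Q$ after $k$ signals, when those signals are drawn independently from $\rho_\alpha$. Define $d_k(P)$ in the same way. Both $P$ and $Q$ are at least $\pi(\alpha)\rho_\alpha^{\otimes\infty}$. By the chain rule, both $\sum_kd_k(P)$ and $\sum_kd_k(Q)$ are at most $\log(1/\pi(\alpha))$. When player 1 always plays $\alpha$, the discounted expected relative entropy of player 2's predictions is therefore at most
$$\sum_{k<\infty}\lambda(k)\delta^kd_k(Q)+\sum_t(1-\delta)\delta^td_t(P)\ \le\ (\lambda^*+1-\delta)\log\frac1{\pi(\alpha)}.$$

By Assumption 1 and compactness, there is $\eta>0$ such that $\mathrm{BR}(p)\subset\mathrm{BR}(\alpha)$ whenever the relative entropy of $\rho_\alpha$ with respect to $\rho_p$ is at most $\eta$. Markov's inequality gives the claim with $C_\alpha=M/\eta$. ∎

*Proof of Statement 2.* Let $A=\{0,1\}$, $B=\{\frac16,\frac14,\frac12,\frac34,\frac56\}$, and $u_2=-(a-b)^2$. Let $u_1=0$ if $b\in\{\frac14,\frac34\}$, and $u_1=1$ otherwise. The commitment type has probability $\frac12$ and tosses a fair coin, so $v(\alpha)=1$. The strategic type tosses a fair coin $K$ times and then plays $a_t=a_{t-K}$. There are three cases.

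- After fewer than $K$ observations, the forecast is uniform and player 2 plays $\frac12$.
- After exactly $K$ observations, the two types are equally likely. She expects $a_{t-K}$ with probability $\frac34$ and plays $\frac14$ or $\frac34$.
- After more than $K$ observations, either the record reveals the commitment type, or the strategic type has posterior probability at least $\frac23$. She plays $\frac12$ in the first case, and $\frac16$ or $\frac56$ in the second.

Whatever he does, player 1 earns $0$ when the record has length $K$ and $1$ otherwise. The profile is therefore an equilibrium, and his payoff is at most $1-\delta^K\lambda(K)$. ∎

## 5 Discussions

**Partially mixed types.** The restriction on $\Omega$ in Theorem 2 cannot simply be dropped, because a reputation for avoiding some actions can be valuable. Let $A=B=\{1,2,3\}$ and $u_2=\mathbf 1\{a=b\}$. Let $u_1=1$ if $\{a,b\}=\{1,2\}$, and $u_1=0$ otherwise. Then $v^*=\underline v=0$, but $w(\frac12,\frac12,0)=\frac12$.

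**Noisy signals.** The failure of (2.1) does not depend on perfect monitoring. Take the product choice game with $c_T=c_N=c$ and exact sequences. Let the signal differ from the action with probability $e$, where $c<\delta^K(1+c)(1-2e)$. Suppose that one rare commitment type plays $H$ with a probability $\alpha$ slightly above $x$, and let $f\equiv e+(1-2e)\alpha$.

The strategic type plays $\alpha$ for $K$ periods. He then mixes so that the prior-weighted probability of $H$ is $x$ if $y_{t-K}=L$, and $x+(\alpha-x)/f$ otherwise. Under both types, any $K$ consecutive signals are independent and equal $H$ with probability $f$, so these probabilities are the consumers' forecasts. Let consumers trust with probability $1-c/(\delta^K(1+c)(1-2e))$ if $y_{t-K}=L$, and for sure otherwise. The seller is always indifferent, so this is an equilibrium. His payoff is $1-ce/(1-2e)$, which is below $v(\alpha)$ and independent of $K$.

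**Open questions.** I have not determined the exact guarantee under noisy signals or with partially mixed types. Nor have I shown that, in every game, the guarantee is approached by exact Nash equilibria under an unchanged prior.

## 6 Conclusion

A long record can convince short-run players that the patient player avoids certain actions. It need not convince them that he is randomizing, because a record that looks random can also predict his next action. When everyone forgets at the same lag, pure commitment payoffs remain secure in all games, while mixed commitment payoffs do not. Recovering the full reputation theorem from ordered records requires finite memory lengths to be dispersed.

## Appendix A: Proof of the Confounding Lemma

Throughout, $K$ is taken large enough, given $A$, $\Omega$, $p$ and $\eta$.

### A.1 Exact Sequences

Fix an integer $m\ge2/\eta$ and let $N\equiv m!$. Let $L$ be the largest multiple of $N$ with $L\le K-m$, so that $m\le K-L<m+N$. Position $i$ of a sequence $z\in A^{\mathbb Z}$ is a *break* if $z_i\ne z_{i+N}$.

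**Lemma A.1.** *There are an integer $r$, depending only on $m$ and $|A|$, and a shift-invariant rule that marks positions of sequences, such that:*

1. *whether $i$ is marked depends only on $z_{i-r},\dots,z_{i+r}$;*
2. *marks are at least $m$ apart;*
3. *every break is at distance less than $m$ from a mark.*

*Proof.* List the $I$ words of length $N+1$ whose first and last letters differ. In round $j$, mark each position at which the $j$th word begins, unless it is at distance less than $m$ from a mark of an earlier round. Two occurrences of the same word cannot be at a distance $d<m$: the word would have period $d$, which divides $N$, so its first and last letters would agree. All three properties follow, with $r=N+Im$. ∎

**Step 1: Blocks and labels.** Let $\ell\equiv L-m-1$. Position $i$ is a *cut* if either

- (a) the interval $[i+r,\,i+\ell-r]$ contains a mark, and its first mark $j$ satisfies $j\equiv i+r\pmod m$; or
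- (b) this interval contains no mark.

Whether $i$ is a cut depends only on $z_i,\dots,z_{i+\ell}$.

Any $m$ consecutive positions $i,\dots,i+m-1$ contain a cut. Indeed, suppose (b) fails at $i$, and let $j$ be the first mark in its interval. Take the position $i'$ among them with $i'+r\equiv j\pmod m$. Then $i'+r\le j$, so $i'$ satisfies (a).

Any $T$ consecutive positions contain at most $2T/m+2$ cuts of kind (a). This is because the marks, shifted by $r$, divide these positions into at most $T/m+2$ intervals, and within each interval such cuts are at least $m$ apart.

Given an action sequence, say that date $s$ *starts a block* if $s-L$ is a cut. This depends only on $a_{s-L},\dots,a_{s-m-1}$. Blocks have length at most $m$. Call $a_{t-L}$ the *source* of date $t$, and call $t$ a *mismatch* if $a_t\ne a_{t-L}$.

Leave the record at date $t$ unlabelled if an earlier date in the current block was a mismatch. Otherwise, give it the label $a_{t-L}$. Since $K\ge L+m$, this rule depends only on the record. A record consisting of a single repeated action has that action as its label.

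**Step 2: Counting surprises.** Extend the action sequence arbitrarily to negative dates. Each block contains at most one surprise. Blocks that start with a cut of kind (a) therefore contribute at most $\eta T$ surprises in $T$ periods, plus a constant.

Consider a surprise at a date $t$ whose block starts with a cut of kind (b). Let $r'\equiv r+3m$. By Lemma A.1, there is no break in $[t-L+r',\,t-r']$. But $a_t\ne a_{t-L}$ and $N$ divides $L$, so there is a break in $[t-L,t]$. Hence one of the following holds:

- some break in $[t-L,\,t-L+r')$ is followed by $L-2r'$ positions without a break;
- some break in $(t-r',\,t]$ is preceded by $L-2r'$ positions without a break.

Breaks of each of these two kinds are at least $L-2r'$ apart, and each accounts for at most $r'$ dates $t$. Such surprises number at most $2r'T/(L-2r')$ plus a constant. For large $K$, $2r'/(L-2r')\le\eta$. This proves Statement 2 of the lemma.

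**Step 3: An update that preserves the product measure.** Fix a totally mixed $\alpha\in\Omega$. Write a word $(z_0,\dots,z_{L-1})$ as $(X,Z)$, where $X$ consists of the first $m$ letters. The word determines which of the positions $0,\dots,m$ are cuts, and $Z$ alone determines whether $m$ is a cut.

Fix $Z$. Let $d(X)$ be the least $j\in\{1,\dots,m\}$ such that $m-j$ is a cut. Define a Markov kernel $J$ on $A^m$ as follows. Choose one of the last $d(X)$ letters of $X$ uniformly, replace it with a uniformly chosen different letter, and redraw all later letters of $X$ independently from $p$.

Every state of $J$ is recurrent. To see this, suppose $J(X,X')>0$. Let $X''\ne X$ be any word that agrees with $X$ outside its last $d(X)$ letters, as $X'$ does. Let $j<d(X)$ be the length of the longest common suffix of $X''$ and $X$. A cut depends only on the letters at and after its position, so the last $j$ positions are not cuts for $X''$ either. Hence $d(X'')\ge j+1$. Since $p$ is totally mixed, with positive probability one step of $J$ corrects the next letter to the left and changes nothing else. Repeating this leads from $X'$ back to $X$.

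Therefore $J$ has a strictly positive invariant distribution $\nu$. The kernel depends on $K$ and $Z$ only through the function $d:A^m\to\{1,\dots,m\}$. Only finitely many kernels arise, and I fix one $\nu$ for each. Set
$$\tau(X)\equiv\tau_0\,\frac{\nu(X)}{\alpha^{\otimes m}(X)},$$
with $\tau_0>0$ so small that $\tau\le\eta$ for all these kernels. Then $\tau\ge\underline\tau$ for some $\underline\tau>0$ that does not depend on $K$.

The *update* of $(X,Z)$ does nothing if $m$ is not a cut. Otherwise, it applies $J$ to $X$ with probability $\tau(X)$. Given $Z$, this changes the measure $\alpha^{\otimes m}$ by $\tau_0(\nu J-\nu)=0$. So the update preserves $\alpha^{\otimes L}$.

**Step 4: A stationary process.** Consider the Markov chain on $A^L$ that, at each step, performs the update, outputs the first letter, and moves that letter to the end. It preserves $\alpha^{\otimes L}$. Run it in its stationary regime, and call the output of step $e$ the action $a_{e-m}$.

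At step $e$, coordinate $j$ stands for date $e-m+j$. Each coordinate $j\ge m$ holds the source of its date, so $Z=(a_{e-L},\dots,a_{e-m-1})$. This has two consequences. Any $L-m$ consecutive actions have law $\alpha^{\otimes(L-m)}$. Also, step $e$ can change a letter only if date $e$ starts a block.

Let $s<e$ be consecutive starts. Steps up to $s$ change only dates before $s$, and steps strictly between $s$ and $e$ change nothing. So, at step $e$, the dates $s,\dots,e-1$ still hold their sources, and $d(X)=e-s$. Each date can therefore be changed only by the update at the end of its own block. In particular, the actions before $s$ determine both $e$ and the state just before step $e$.

Conditional on those actions, the block equals its source with probability $1-\tau(X)$. Otherwise, its first mismatch is uniformly located, and its later actions are independent draws from $p$. It follows that, conditional on all actions before $t$:

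- at an unlabelled record, $a_t$ has distribution $p$;
- at a labelled record, a mismatch has probability between $\tau(X)/m$ and $\tau(X)$, divided equally among the other actions.

Every action thus has conditional probability at least some $c_0>0$ that does not depend on $K$. Let $P_\alpha$ be the law of $K+1$ consecutive actions. The first $L-m$ of them have law $\alpha^{\otimes(L-m)}$, and at most $2m+N$ remain. Hence
$$P_\alpha\ \ge\ \kappa\,\alpha^{\otimes(K+1)},\qquad\kappa\equiv c_0^{\,2m+N}.$$

Use the smallest $\kappa$ among the finitely many totally mixed types, and set
$$\mu\equiv\sum_{\alpha\text{ totally mixed}}\pi(\alpha)\big(P_\alpha/\kappa-\alpha^{\otimes(K+1)}\big).$$
This is a flow of mass at most $\pi(\Omega)/\kappa$. The sum $\mu_c+\mu$ is a positive combination of the laws $P_\alpha$ and of constant sequences. Each of these satisfies Statement 1 at the records it reaches, so the sum does too. ∎

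### A.2 Summary Statistics

A full record is now a vector of counts $n=(n(a))_{a\in A}$. Let $\theta\equiv\lfloor\eta K\rfloor$. Give $n$ the label $a^*$ if $n(a^*)\ge K-\theta$, and the label $a$ if $n(a)=K$. Leave all other records unlabelled.

Any $K$ consecutive dates contain at most $\theta+1$ surprises at records labelled $a^*$, since all but the last of them appear in the last one's record. They contain at most one surprise at the other labelled records. Since $\theta+2\le2\eta K$ for large $K$, Statement 2 holds.

Let $q\equiv|A|$ and $C_0\equiv2/\min_ap(a)$. Let $\underline\alpha$ be the smallest probability that a totally mixed type in $\Omega$ assigns to an action. Fix $\gamma>0$ such that
$$\gamma\le\min\Big\{\frac{\eta}{5q},\frac{\underline\alpha}{4}\Big\},\qquad q\gamma\log(1+2C_0)<\frac{\underline\alpha^2}{2}.\tag{A.1}$$
Let $k\equiv\lceil\gamma K\rceil$. Define a target record $n^\circ$ by $n^\circ(a)=2k$ for every $a\ne a^*$. For large $K$, $n^\circ(a^*)\ge(1-\eta/2)K\ge2k$. Let
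$$D(n)\equiv\sum_a\big(n^\circ(a)-n(a)\big)^+,\qquad\psi(n)\equiv\sum_a\big(k-n(a)\big)^+.$$
Then $2\psi(n)\le D(n)\le K$, and every unlabelled record has $D(n)\ge\eta K/2$.

**Lemma A.2.** *Fix an unlabelled record $n$ and an action $a$, and let $h\equiv\min\{n(a),n^\circ(a)\}$. There is an action sequence of period $2K$ such that, within one period:*

1. *The record $n$ occurs exactly $h+1$ times. It is followed by $a$ at least $h$ times, and all $h+1$ times if $h<k$.*
2. *Every other record $n'$ that occurs satisfies $D(n')=D(n)-j$ and $\psi(n')=(\psi(n)-j)^+$ for some $j\ge1$. Each value $j<\lfloor D(n)/2\rfloor$ occurs at most twice.*

*Proof.* Write $D$ and $\psi$ for $D(n)$ and $\psi(n)$. Take words $u$ and $u^\circ$ of length $K$, with counts $n$ and $n^\circ$, that differ in exactly $D$ positions. Order the positions as follows: the $h$ positions where both words have $a$; then $\lceil D/2\rceil$ differing positions; then the other common positions; then the remaining differing positions.

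Arrange the letters of $u^\circ$ so that the first $\psi$ differing positions contain $(k-n(a'))^+$ copies of each $a'$, and so do the last $\psi$. This is possible because $n^\circ(a')-n(a')\ge2(k-n(a'))$. If $h<k$, then $n(a)<k$, and I put $a$ in the first differing position.

Consider the sequence $uu^\circ uu^\circ\cdots$. After each copy of $u$, the record equals $n$ for $h+1$ dates. The actions at these dates are $h$ copies of $a$, followed by the first differing letter of $u^\circ$. This gives part 1.

At every other date, the record is obtained from $u$ by using the letters of $u^\circ$ in either the first $j$ or the last $j$ differing positions, for some $j\ge1$. It lies coordinatewise between $n$ and $n^\circ$, and has the stated values of $D$ and $\psi$. The number $j$ rises to $D$ and then falls. It pauses only at $\lceil D/2\rceil$, $D$ and $\lfloor D/2\rfloor$. This gives part 2. ∎

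**Step 1: Balancing.** A periodic sequence defines a flow, by counting its windows of length $K+1$ over one period. Start from $\mu_c$ and treat the unlabelled records in decreasing order of $D$.

When $n$ is treated, let $g(a)$ be the current mass of the pair $(n,a)$, and let $|g|\equiv\sum_ag(a)$. The vector $C_0|g|p-g$ has all entries at least $|g|$, and its entries sum to at most $C_0|g|$. At $n$, the $q$ sequences of Lemma A.2 have action distributions within $1/k$ of the $q$ unit vectors. So, once $k$ is large relative to $C_0$, this vector is a nonnegative combination of those distributions. Add the corresponding multiples of the $q$ flows.

The mass at $n$ is now $C_0|g|$, and the action distribution there is exactly $p$. All other affected records have smaller $D$, so no record treated earlier is disturbed.

**Step 2: Bounding the mass.** I construct weights $W(n)\ge1$ such that, for every sequence in Lemma A.2,
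$$W(n)\ \ge\ C_0+\frac{C_0}{h+1}\sum_{n'\ne n}W(n').\tag{A.2}$$
The sum runs over the occurrences of other records within one period.

If $\psi(n)=0$, set $W(n)\equiv2C_0e^{\zeta D(n)/K}$, where $\zeta$ satisfies
$$\frac{2C_0}{\gamma}\Big(\frac1\zeta+e^{-\zeta\eta/5}\Big)\le\frac12.$$
These weights are at most $W_0\equiv2C_0e^\zeta$. For an unlabelled record of this kind, $h\ge\gamma K$, $\lfloor D(n)/2\rfloor\ge\eta K/5$, and every $n'$ has $\psi(n')=0$. By Lemma A.2, the sum in (A.2) is at most
$$W(n)\Big(2\sum_{j\ge1}e^{-\zeta j/K}+2Ke^{-\zeta\eta/5}\Big)\le2KW(n)\Big(\frac1\zeta+e^{-\zeta\eta/5}\Big).$$
Each term on the right of (A.2) is then at most $W(n)/2$.

If $\psi(n)\ge1$, set $W(n)\equiv3C_0KW_0(1+2C_0)^{\psi(n)-1}$. Each positive value of $\psi$ below $\psi(n)$ occurs at most twice, and all remaining records $n'$ have $\psi(n')=0$. The right side of (A.2) is therefore at most
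$$C_0+2C_0KW_0+2C_0\sum_{i=1}^{\psi(n)-1}3C_0KW_0(1+2C_0)^{i-1}\ \le\ W(n).$$

Set aside the pure types, whose records are labelled. Count mass at treated records with weight $1$, and mass at every other record $n$ with weight $W(n)$. By (A.2), treating a record does not increase this weighted total. The mass at the end of Step 1, apart from the pure types, is thus at most $\sum_\alpha\pi(\alpha)\mathbb E_\alpha W$, summed over the totally mixed types.

For such a type and large $K$, $k\le\underline\alpha K/2$. Hoeffding's inequality gives $\Pr_\alpha(\psi\ge1)\le qe^{-K\underline\alpha^2/2}$. Since $\psi\le qk$,
$$\mathbb E_\alpha W\le W_0+3C_0KW_0(1+2C_0)^{qk}\,qe^{-K\underline\alpha^2/2}.$$
By (A.1), this is at most $2W_0$ for large $K$. The total mass, including the pure types, is at most $2W_0\pi(\Omega)$.

**Step 3: Labelled records.** For each labelled record $n$, take a sequence of period $K$ with counts $n$. Its record is always $n$, and it plays the label with frequency at least $1-\eta$. Add its flow with mass equal to $1/\eta$ times the current mass at $n$. The label then has conditional probability at least $(1-\eta)/(1+\eta)\ge1-2\eta$.

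Let $\mu$ be the sum of all added flows. Statement 1 holds, and $\mu$ has mass at most $C_1\pi(\Omega)$ with $C_1=2W_0(1+1/\eta)$. ∎

## Appendix B: Proof of Theorem 3

### B.1 Summary Statistics

Choose a totally mixed $p$ to which $\underline b$ is the unique best reply. Choose $\eta$ as in the proof of Theorem 2, and take the labelling and the flow $\mu$ of Appendix A.2. The additional commitment type generates $\mu$. Its probability is at most $C_1\overline\pi$, which is at most $\varepsilon$ for small $\overline\pi$.

At full records, let player 2 play $b(a)$ if the label is $a$, and $\underline b$ if there is no label. From date $K$ on, player 1 faces a finite discounted decision problem and follows an optimal policy. Given its continuation values, the first $K$ periods form a finite game, in which I select a Nash equilibrium. It remains to check player 2's incentives at full records.

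Consider the discounted distribution of the strategic type's windows $(a_{t-K},\dots,a_t)$. Any limit point as $\delta\to1$ is a flow, and hence the law of a window of a stationary process. Let $a^\dagger$ be player 1's best reply to $b(a^*)$, and let $g\equiv u_1(a^\dagger,b(a^*))-v^*$. He could repeat a word made of $\theta$ copies of $a^\dagger$ and $K-\theta$ copies of $a^*$. So the limit process earns at least $v^*+g\theta/K$.

In the limit process, let $e$ be the probability that the record is not labelled $a^*$. Let $f$ be the probability of a surprise at a record labelled $a^*$. The number of such surprises in the last $K$ periods is at most $\theta+1$, and it exceeds $\theta$ only if the current record is not labelled $a^*$. Hence $Kf\le\theta+e$. A surprise at any other labelled record is followed by $\lfloor K/2\rfloor$ unlabelled records, so these surprises have probability at most $3e/K$.

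Choose $\Delta>0$ such that $u_1(a,\underline b)\le v^*-\Delta$ for all $a$, and $u_1(a,b(a))\le v^*-\Delta$ for all $a\ne a^*$. The limit payoff is at most
$$v^*+gf-\Delta e+\frac{3Me}{K}\ \le\ v^*+\frac{g\theta}{K}-\Big(\Delta-\frac{4M}{K}\Big)e.$$
For $K>4M/\Delta$, the two bounds force $e=0$. If $g=0$, they force $f=0$, because $u_1$ has no ties. If $g>0$, they force $f=\theta/K$, with $a^\dagger$ played at every surprise. In both cases the record is constant, its label is $a^*$, and $a^*$ is played with probability at least $1-\eta$.

Under $\mu_c+\mu$ plus this limit flow, every full record has positive mass, and player 2's prescribed action is her unique best reply. This holds for every limit point, so her strategy is optimal for all $\delta$ close to $1$. Player 1's payoff converges to $v^*+g\theta/K\le v^*+\varepsilon/2$. ∎

### B.2 The Product Choice Game

**A benchmark.** Let $\gamma\equiv\delta^K$ be at least $c_T/(1+c_T)$. Define $\beta\in[0,1)$ by
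$$(1-\gamma)(1+c_T)+\gamma\beta(1+c_T)=1.$$
In the *benchmark*, consumers trust with probability $\beta$ if $t\ge K$ and $a_{t-K}=L$, and trust for sure otherwise.

Against the benchmark, the seller's problem separates into $K$ problems, one for each residue of $t$ modulo $K$. Each has discount factor $\gamma$ and two states. The values are $V_H=1$, at the start and after $H$, and $V_L=\beta(1+c_T)$ after $L$. To verify this, note that $\gamma(V_H-V_L)=(1-\gamma)c_T$. In state $H$, effort costs $c_T$, so the seller is indifferent. In state $L$, it costs $\beta c_T+(1-\beta)c_N\ge c_T$, so $L$ is optimal.

His best payoff against the benchmark is therefore $1$. He attains it with any sequence in which $a_{t-K}=L$ implies $a_t=L$.

**Strategies.** For a word $z\in\{H,L\}^K$, let
$$C(z)\equiv\sum_\alpha\pi(\alpha)\alpha^{\otimes K}(z),\qquad m(z)\equiv\frac1{C(z)}\sum_\alpha\pi(\alpha)\alpha^{\otimes K}(z)\,\alpha(H).$$
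Because some type is totally mixed, $C(z)>0$. Both functions depend only on the number of $H$'s in $z$. By the monotone likelihood ratio property, $m$ is nondecreasing in that number. Call $z$ *good* if $m(z)>x$ or $z=H^K$.

For each good $z\ne H^K$, let
$$s(z)\equiv\delta^{-K}C(z)\,\frac{m(z)-x}{x}$$
be the ex ante probability that the seller is strategic, plays $H$ for $K$ periods, and then repeats $z$ forever. With his remaining probability, the strategic type plays $H$ forever. This is feasible for $\delta$ close to $1$, because $\pi(\Omega)<x$ implies
$$\sum_zs(z)\le\delta^{-K}\pi(\Omega)\frac{1-x}{x}<1-\pi(\Omega).$$

In the first $K$ periods, consumers trust if they have seen no $L$, and otherwise play any best reply. At good full records, they follow the benchmark. At other full records, they do not trust.

**The seller's incentives.** Consumers never trust more than in the benchmark, so no strategy earns more than $1$. On the path associated with $z$, each full record contains at least as many $H$'s as $z$ and is therefore good. So the strategic type always faces the benchmark and earns exactly $1$.

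**The consumers' incentives.** In the first $K$ periods, a consumer who has seen no $L$ assigns probability at least $1-\pi(\Omega)>x$ to the strategic type, who plays $H$. At a full record $z$ that is not good, only commitment types are present, and the probability of $H$ is $m(z)\le x$.

Now condition on $t\ge K$, and consider a good record $z$ whose oldest entry is $L$. The strategic type reaches it only at dates $t\ge2K$, which have conditional probability $\delta^K$. Since $s$ is invariant under rotation, he is at $z$ with ex ante probability $s(z)$ at each such date, and he plays $L$ there. The probability of $H$ is
$$\frac{C(z)m(z)}{C(z)+\delta^Ks(z)}=x,$$
so the consumer is indifferent.

Next, consider a good record $z$ whose oldest entry is $H$. The strategic type plays $L$ there only at dates $K\le t<2K$. The probability of $H$ is therefore at least $C(z)m(z)/(C(z)+1-\delta^K)$. If $m(z)>x$, this exceeds $x$ for $\delta$ close to $1$.

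The only remaining case is $z=H^K$ with $m(z)\le x$. Then no other word is good, the strategic type always plays $H$, and the probability of $H$ is at least $1-\pi(\Omega)>x$. ∎
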